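# Generic affine Hecke algebras as orders over their centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the generic Hecke algebra of a based root datum, with parameters that are not inverted. Vignéras proved that $H$ is a finite module over its centre $Z$ and over its integral Bernstein subalgebra $\mathcal A$. We identify the $Z$-algebra $H$: it is the ring of $Z$-linear endomorphisms of $\mathcal A$ that preserve one explicit ideal. We find exactly which specializations preserve this description; $q=0$ is one of them. We also determine where $H$ is free over $Z$, where it is a matrix algebra over $Z$, and where it is flat over $\mathcal A$. The second chapter deduces an irreducibility criterion for standard modules, for all parameters and in every characteristic, and settles two questions of Vignéras. The third treats $GL(n)$.

## Introduction

*Chapter 1.* Let $(X,X^\vee,R,R^\vee,B)$ be a reduced based root datum. We write $W_o$ for its finite Weyl group, $N=|W_o|$, $W=W_oe^X$, and $S_o\subset S$ for the finite and affine simple reflections. Let $\Lambda=\mathbf Z[q_*]$ be the polynomial ring in the parameters $q_s$, one for each $W$-conjugacy class meeting $S$. The generic Hecke algebra $H$ has a $\Lambda$-basis $(T_w)_{w\in W}$, with the braid relations and $(T_s+1)(T_s-q_s)=0$.

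Let $\theta_x$ be the normalized Bernstein elements. The elements $E_x=q_x^{1/2}\theta_x$, $x\in X$, span a commutative subalgebra $\mathcal A$ of $H$, denoted $A\cap H$ in [V]. The main theorem of [V] says that $H$ is finite over its centre $Z=\mathcal A^{W_o}$, that $Z$ and $\mathcal A$ are finitely generated, and that the right $\mathcal A$-module $H$ is a direct sum of $N$ fractional ideals. It does not say which $Z$-algebra $H$ is, or where these ideals are invertible. We answer both questions for every root datum.

For $\alpha\in R$, let $q_\alpha$ and $q'_\alpha$ be the parameters of the reflections in the walls $(\cdot,\alpha^\vee)=0$ and $(\cdot,\alpha^\vee)=1$. Put
$$\nu_\alpha=\begin{cases}1-q_\alpha\theta_{-\alpha}&\text{if }\alpha^\vee\notin2X^\vee,\\ \bigl(1-(q_\alpha q'_\alpha)^{1/2}\theta_{-\alpha}\bigr)\bigl(1+(q_\alpha/q'_\alpha)^{1/2}\theta_{-\alpha}\bigr)&\text{if }\alpha^\vee\in2X^\vee,\end{cases}$$
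$$\mathcal A^\circ=\mathcal A[q_*^{-1}],\qquad \nu=\prod_{\alpha>0}\nu_\alpha,\qquad \mathfrak c=\mathcal A\cap\nu\mathcal A^\circ .$$
Let $\Delta\in Z$ be $\prod_{\alpha\in R}\nu_\alpha$, rescaled by the Laurent monomial in $q_*$ that makes it integral and divisible by no parameter.

The spherical right $H$-module can be identified with $\mathcal A$ (see 1.4), so we write endomorphisms on the right. For a commutative $\Lambda$-algebra $k$, a subscript $k$ means $\otimes_\Lambda k$.

**Theorem 1.** *(a) The spherical action gives an isomorphism of $Z$-algebras*
$$H\simeq\{\psi\in\operatorname{End}_Z(\mathcal A)\ :\ \mathfrak c\,\psi\subset\mathfrak c\}.$$

*(b) For every commutative $\Lambda$-algebra $k$, the map*
$$H_k\longrightarrow\{\psi\in\operatorname{End}_{Z_k}(\mathcal A_k)\ :\ (\mathfrak c\mathcal A_k)\psi\subset\mathfrak c\mathcal A_k\}$$
*is injective. It is bijective if and only if $1+q_s$ is a non-zero-divisor in $k$ for every $s\in S_o$.*

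In particular the description holds when all the parameters vanish, as they do for Iwahori–Hecke algebras in characteristic $p$.

The model for Theorem 1 is a theorem of Ginzburg, Kapranov and Vasserot [GKV, Theorem 2.2]. They work over $\mathbf C$ with one invertible parameter and use the Pittie–Steinberg theorem. (Part (b) shows that the value $q_s=-1$ must be excluded there.) Our step 1.7.2 follows their argument. The new work lies along the divisors $q_s=0$, where $\mathcal A$ is usually singular and $H$ is usually not flat over it, and in the passage to arbitrary $k$. For $GL(2)$, the spherical action with $q$ not inverted was studied by Pépin and Schmidt [PS].

**Theorem 2.** *Let $\mathfrak p$ be a prime ideal of $Z$.*

*(a) $H_{\mathfrak p}$ is free over $Z_{\mathfrak p}$ if and only if $Z_{\mathfrak p}$ is regular.*

*(b) $H_{\mathfrak p}$ is an Azumaya algebra if and only if $Z_{\mathfrak p}$ is regular and $\Delta\notin\mathfrak p$. It is then the algebra of $N\times N$ matrices over $Z_{\mathfrak p}$.*

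The regular locus is explicit, because $Z$ is isomorphic to the monoid algebra $\Lambda[X_{dom}]$ (1.2).

The finiteness theorem of [V] was extended to pro-$p$ Iwahori–Hecke algebras in [V2] and [S]. The sharpest refinement known to us is due to Cautis and Ollivier [CO1], [CO2]. For one parameter, they identify the centre with a monoid algebra. They prove that $H$ is projective over it when $X^\vee/\mathbf ZR^\vee$ is torsion free and the coefficient ring is regular and of finite type over a field, and that it is then Frobenius if the coefficient ring is a field. Theorem 2(a) gives the exact condition for projectivity over $\Lambda$, while Theorems 1 and 2(b) describe the multiplication.

*Chapter 2.* Let $k$ be an algebraically closed field. A character $\chi:\mathcal A\to k$ defines the standard module $I(\chi)=H\otimes_{\mathcal A,\chi}k$.

Let $F$ be the set of $X$-orbits of walls. Each $f\in F$ has a parameter $q_f$ and a primitive normal vector $\lambda_f\in X^\vee$. Let $F_\chi$ be the set of $f$ such that $\chi(q_f)=0$ and $\lambda_f(x)=0$ whenever $\chi(E_x)\ne0$. We give a basis of every standard module (2.1), and deduce:

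**Theorem 3.** *The following are equivalent:*

*a) the right $\mathcal A$-module $H$ is flat at $\ker\chi$;*

*b) $\dim I(\chi)=N$;*

*c) the map $(\lambda_f)_{f\in F_\chi}:X\to\mathbf Z^{F_\chi}$ is surjective.*

*In particular, $H$ is flat over $\mathcal A$ if and only if the positive coroots form part of a basis of $X^\vee$.*

Ollivier's counterexample for $GL(3)$, reported in [V], is therefore typical.

**Theorem 4.** *$I(\chi)$ is simple if and only if $\chi(\Delta)\neq0$ and $Z$ is regular at $Z\cap\ker\chi$.*

For non-zero complex parameters this is a form of Kato's criterion [K]. When all parameters vanish, parabolic induction was analysed by Ollivier [O1], [O2] and Abe [A]. Theorem 4 has no restriction on the characteristic, and any subset of the parameters may vanish.

**Theorem 5.** *(a) For $w\in W_o$, the modules $I(\chi)$ and $I(\chi\circ w)$ have the same composition factors, with multiplicities, and $I(\chi)$ contains an eigenvector of $\mathcal A$ with eigenvalue $\chi\circ w$.*

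*(b) Let all parameters vanish in $k$. Every finite-dimensional simple $H_k$-module embeds in a standard module if and only if $H$ is flat over $\mathcal A$.*

Part (a) was expected in [V, 2.5] under a torsion-freeness hypothesis, which turns out to be unnecessary. Part (b) answers the question that follows [V, Théorème 3].

*Chapter 3.* For $GL(n)$, let $Z_i$ be the sum of the $E_x$ over the orbit of $(1^i,0^{n-i})$. Thus $Z_0=1$ and $Z_n$ is a unit. Let $a_n$ be the number of alcoves in the bounded regions of the Shi arrangement $u_j-u_i\in\{0,1\}$, $i<j$, in $\mathbf R^n/\mathbf R(1^n)$.

**Theorem 6.** *For $GL(n)$, let $\chi(q)=0$.*

*(a) $I(\chi)$ is simple if and only if $\chi(Z_i^2-Z_{i-1}Z_{i+1})\ne0$ for $1\le i<n$.*

*(b) A supersingular standard module has dimension $na_n$ and length at least $a_n$, and*
$$6^{-n}(n!)^2\le na_n\le(n!)^2 .$$

The lower bound for this length in [V, Proposition 7] was $2^{n-2}$.

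The general facts that we quote from algebra are listed in the appendix.

## Chapter 1. The generic Hecke algebra over its centre

**Walls and weights.** Let $r$ be the rank of $X$ and $V=X\otimes\mathbf Q$. Call $\alpha$ *double* if $\alpha^\vee\in2X^\vee$. Put $(\hat\alpha,\hat\alpha^\vee)=(2\alpha,\alpha^\vee/2)$ if $\alpha$ is double, and $(\hat\alpha,\hat\alpha^\vee)=(\alpha,\alpha^\vee)$ otherwise. The $\hat\alpha$ form a root system with Weyl group $W_o$, and each $\hat\alpha^\vee$ maps $X$ onto $\mathbf Z$.

An orbit $f\in F$ consists of the walls $\lambda_f+o_f\in\mathbf Z$. Each positive root gives the orbit $(\lambda_f,o_f,q_f)=(\hat\alpha^\vee,0,q_\alpha)$. A double positive root gives a second orbit $(\hat\alpha^\vee,\frac12,q'_\alpha)$. In that case $q'_\alpha\ne q_\alpha$, since only the walls of the first orbit meet $X$. Write $\lambda=(\lambda_f):X\to\mathbf Z^F$.

Fix $v\in V$ with $0<(v,\alpha^\vee)<1$ for all $\alpha>0$. For $w\in W$, define $m(w)\in\mathbf Z^F$ by
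$$m(w)_f=-\lfloor\lambda_f(w^{-1}v)+o_f\rfloor .$$
Exactly $|m(w)_f|$ walls of $f$ separate $v$ from $w^{-1}v$. Hence
$$q_w=\prod_fq_f^{|m(w)_f|},\qquad m(we^x)=m(w)+\lambda(x).$$

Put $d_\alpha=1-\theta_{-\hat\alpha}$ and $c_\alpha=\nu_\alpha/d_\alpha$. Direct calculation gives $c_\alpha+c_{-\alpha}=1+q_\alpha$. Finally, put $\tilde T_w=q_w^{-1/2}T_w$ and $E_{w_oe^x}=q_{w_oe^x}^{1/2}\tilde T_{w_o}\theta_x$.

**1.1 Theorem** (Bernstein–Lusztig, Vignéras; [L, §3], [V, 1.4–1.6]).

*1) The $E_w$ form a $\Lambda$-basis of $H$, and*
$$E_wE_x=\prod_fq_f^{(|m(w)_f|+|\lambda_f(x)|-|m(w)_f+\lambda_f(x)|)/2}\,E_{we^x}.\tag{1}$$
*Thus $H$ is the direct sum of the right $\mathcal A$-modules $H(w_o)=\bigoplus_x\Lambda E_{w_oe^x}$, with $H(1)=\mathcal A$, and $H[q_*^{-1}]=\bigoplus_{w_o}T_{w_o}\mathcal A^\circ$.*

*2) The centre $Z=\mathcal A^{W_o}$ has the basis $Z_x=\sum_{y\in W_ox}E_y$, $x\in X_{dom}$. It is a finitely generated algebra, and $H$ is a finite $Z$-module.*

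*3) For $\alpha\in B$, $s=s_\alpha$ and $a\in\mathcal A^\circ$, one has $aT_s-T_s\,s(a)=(a-s(a))(q_\alpha-c_\alpha)$.*

**1.2 Lemma.** *There is an isomorphism of $\Lambda$-algebras $Z\simeq\Lambda[X_{dom}]$.*

For one parameter this is [CO2, Corollary 3.2], whose proof we adapt.

*Proof.* Let $\omega_i\in\mathbf QR$ be the fundamental weights of the system of the $\hat\alpha$. Write $x\in X_{dom}$ as $x_0+\sum a_i\omega_i$, with $x_0$ fixed by $W_o$ and $a_i\in\mathbf N$. In the group algebra of $V$, set
$$z^x=q_x^{1/2}\theta_{x_0}\prod_i\Bigl(\sum_{y\in W_o\omega_i}\theta_y\Bigr)^{a_i}.$$
Then $z^{x+x'}=z^xz^{x'}$. Moreover $z^x-Z_x$ is an integral combination of the $(q_x/q_y)^{1/2}Z_y$, where $y$ is dominant and $x-y$ is a non-empty sum of simple $\hat\alpha$.

We have $q_x/q_y=\prod_f q_f^{\lambda_f(x-y)}$. For $\alpha$ simple, $s_\alpha$ permutes the orbits not attached to $\alpha$, preserving $q_f$ and changing the sign of $\lambda_f(\hat\alpha)$. Hence $\prod_f q_f^{\lambda_f(\hat\alpha)}$ is $q_\alpha^2$ or $(q_\alpha q'_\alpha)^2$. So $(q_x/q_y)^{1/2}\in\Lambda$, and the $z^x$ form a basis of $Z$. ∎

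Consequently $Z$ is normal, $qZ$ is prime for each parameter $q$, and the fibres of $Z$ over $\Lambda$ are normal domains of dimension $r$. For a prime $\mathfrak p$ of $Z_k$, its *relative height* $\operatorname{rh}\mathfrak p$ is its height in its fibre over $k$.

**1.3 Lemma.** *Let $k$ be a noetherian $\Lambda$-algebra and $\mathfrak p$ a prime of $Z_k$ above the prime $\mathfrak r$ of $k$. The depth of each $H(w_o)_k$ at $\mathfrak p$ is $\operatorname{depth}k_{\mathfrak r}+\operatorname{rh}\mathfrak p$.*

*Proof.* By (Ap.2) we may assume that $k$ is a field. We must then show that $H(w_o)_k$ is maximal Cohen–Macaulay. We realize it as a specialization of a conic module in the sense of [BG].

Let $L$ be the lattice of triples $(x,a,b)\in X\times\mathbf Z^F\times\mathbf Z^F$ with $a-b=\lambda(x)$, and let $C\subset L\otimes\mathbf Q$ be the cone $a,b\ge0$. Let $M$ be the $k[L\cap C]$-module with basis
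$$\{(x,a,b)\in X\times\mathbf N^F\times\mathbf N^F:\ a-b=m(w_o)+\lambda(x)\}.$$

Put $p=v-w_o^{-1}v$. The entries of $\eta=\lambda(p)-m(w_o)$ lie in $(-1,1)$. So translation by $(p,\eta^+,\eta^-)$, where $\eta^\pm$ are the positive and negative parts, identifies this basis with the intersection of $C$ and a coset of $L$ in some $\frac1dL$. Therefore $M$ is a direct summand of $k[\frac1dL\cap C]$, which is finite over $k[L\cap C]$. By (Ap.1), $M$ is maximal Cohen–Macaulay, of dimension $r+|F|$.

Let $(\delta_f)$ be the standard basis of $\mathbf Z^F$, and let $t_f$ be the monomial $(0,\delta_f,\delta_f)$. The module $M$ is free over $k[t_f:f\in F]$, with basis the triples for which $\min(a,b)=0$. So the $t_f-q_f$ form a regular sequence on $M$. By (1), dividing by this sequence turns $k[L\cap C]$ into $\mathcal A_k$ and $M$ into $H(w_o)_k$. The latter thus has depth $r$ at each maximal ideal of its support. The same holds over $Z_k$, since $\mathcal A_k$ is finite over $Z_k$. ∎

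We record two consequences.

**(1.3.1)** *If $Z_{\mathfrak p}$ is regular, then $H_{\mathfrak p}$ and $\mathcal A_{\mathfrak p}$ are free over it.* Take $k=\Lambda$ and apply (Ap.3).

**(1.3.2)** *Let $M$ be $H$ or a ring of fractions of $\mathcal A$, and let $a\in M[q_*^{-1}]$. If for each parameter $q$ there is $z\in Z\smallsetminus qZ$ with $za\in M$, then $a\in M$.*

Indeed, the lemma with $k=\Lambda/q\Lambda$ shows that $M/qM$ is torsion free over $Z/qZ$. Take a monomial $\mu\in\Lambda$ of least degree with $\mu a\in M$. If $q$ divides $\mu$, then $z\mu a\in qM$. Hence $\mu a\in qM$, contrary to minimality.

**1.4 The spherical module.** Define $\pi:H[q_*^{-1}]\to\mathcal A^\circ$ by $\pi(\sum T_{w_o}a_{w_o})=\sum q_{w_o}a_{w_o}$. Its kernel is the right ideal generated by the $T_s-q_s$, $s\in S_o$. By the triangle inequality,
$$\pi(E_{w_oe^x})=(q_{w_oe^x}q_{w_o}/q_x)^{1/2}E_x\in\mathcal A .$$
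So $a\cdot h=\pi(ah)$ makes $\mathcal A$ a right $H$-module. The subalgebra $\mathcal A$ acts by multiplication, and 1.1(3) gives
$$a\cdot(T_s-q_\alpha)=c_\alpha(s(a)-a)\qquad(\alpha\in B,\ s=s_\alpha).\tag{2}$$

The ring $\mathcal A^\circ$ is a Laurent polynomial ring over $\mathbf Z$, hence factorial. If $(y,\hat\alpha^\vee)=1$, then $d_\alpha=1-E_{s_\alpha y}/E_y$ lies in $\mathcal A^\circ$. Taking $a=E_y$ in (2), and conjugating by $W_o$, shows that every $\nu_\alpha$ lies in $\mathcal A^\circ$ as well.

The $\nu_\alpha$, $\alpha\in R$, are pairwise coprime. Indeed their factors have the form $1\pm\mu$, and the monomials $\mu$ attached to two distinct roots are multiplicatively independent. For opposite roots, this is because $q_\alpha$ has positive exponent in both.

Put $\mathfrak c_\alpha=\mathcal A\cap\nu_\alpha\mathcal A^\circ$. Then
$$\mathfrak c=\bigcap_{\alpha>0}\mathfrak c_\alpha,\qquad \Delta\mathcal A=\bigcap_{\alpha\in R}\mathfrak c_\alpha,\qquad c_\alpha(s_\alpha(a)-a)\in\mathfrak c_\alpha\quad(a\in\mathcal A,\ \alpha\in R).\tag{3}$$
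The second equality follows from (1.3.2) with $z=\Delta$. The last assertion follows from (2) by conjugation, since $d_\alpha$ divides $s_\alpha(a)-a$ in $\mathcal A^\circ$.

Let $K$ be the fraction field of $\mathcal A$ and $\sigma_w$ the operator $a\mapsto w^{-1}(a)$. Galois theory gives $\operatorname{End}_{K^{W_o}}K=\bigoplus_{w\in W_o}\sigma_wK$, with $a\sigma_w=\sigma_w\,w^{-1}(a)$. By (2), $T_s$ acts as $q_\alpha+(\sigma_s-1)c_\alpha$. So for $w\in W_o$, with $R(w)=\{\alpha>0:w\alpha<0\}$,
$$T_w\in\sigma_w\prod_{\alpha\in R(w)}c_\alpha+\sum_{\ell(u)<\ell(w)}\sigma_uK.\tag{4}$$
The action is therefore faithful. We regard $H$ as a subring of $\operatorname{End}_{K^{W_o}}K$, which it spans over $K^{W_o}$.

**1.5 Fundamental lemma.** *Let $\alpha\in R$ and $x\in X$, with $(x,\alpha^\vee)\ne0$. Put $j=1$ if $(x,\alpha^\vee)>0$ and $j=q_\alpha^{-1}$ otherwise, and set*
$$b_{\alpha,x}=j\,c_\alpha\,(E_x-E_{s_\alpha x})\,E_x .$$

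*1) $b_{\alpha,x}$ belongs to $\mathfrak c_\alpha$ and to $E_{2x}+\sum_{i\ne0}\Lambda E_{2x+i\alpha}$.*

*2) If $\alpha$ is simple, then $\sigma_{s_\alpha}b_{\alpha,x}\in H$.*

*Proof.* By conjugation we may assume that $\alpha$ is simple. Write $s=s_\alpha$ and $b=b_{\alpha,x}$. We have $q_{se^x}=q_\alpha^{\pm1}q_x$, with the sign of $(x,\alpha^\vee)$. So $E_{se^x}=T_sjE_x$, and
$$h=(T_s-q_\alpha)jE_x=(\sigma_s-1)c_\alpha jE_x$$
belongs to $H$. Hence $b=-E_x\cdot h$ belongs to $\mathcal A$, and then to $\mathfrak c_\alpha$. Also $\sigma_sb=b+h(E_x-E_{sx})\in H$.

Put $\xi=\theta_{-\alpha}$ if $(x,\alpha^\vee)>0$ and $\xi=\theta_\alpha$ otherwise. Then $b/E_{2x}=jc_\alpha(1-\xi^{|(x,\alpha^\vee)|})$. This is a polynomial in $\xi$ with constant term $1$. ∎

Call $\alpha$ *critical* at a prime $\mathfrak P$ of $\mathcal A$ if $\mathfrak P$ contains every $b_{\alpha,x}$. This holds whenever $\mathfrak c_\alpha\subset\mathfrak P$.

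**1.6 Lemma.** *Let $\mathfrak P$ be a prime of $\mathcal A$ above the prime $\mathfrak p$ of $Z$.*

*1) If $\operatorname{rh}\mathfrak p=0$, no root is critical at $\mathfrak P$, and for each $w\ne1$ in $W_o$ some $a-w(a)$, $a\in\mathcal A$, lies outside $\mathfrak P$.*

*2) If $\operatorname{rh}\mathfrak p=1$, any two critical roots are equal or opposite.*

*Proof.* Let $\kappa$ be an algebraic closure of the residue field of $\mathfrak P$, and $\chi:\mathcal A\to\kappa$ the canonical map. Let $\kappa_0\subset\kappa$ be the algebraic closure of the fraction field of $\chi(\Lambda)$. The transcendence degree of $\kappa/\kappa_0$ is $r-\operatorname{rh}\mathfrak p$.

By (1), the set $\Sigma=\{x:\chi(E_x)\ne0\}$ is a monoid. Moreover $x\mapsto\chi(E_x)$ induces a linear map from its span $V_1\subset V$ to the $\mathbf Q$-vector space $\kappa^\times/\kappa_0^\times$. If $V_2$ is the kernel, then
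$$\dim V_1/V_2\ge r-\operatorname{rh}\mathfrak p .$$

We claim that a critical root satisfies $V_1\subset\ker\alpha^\vee$ or $\alpha\in V_2$. Suppose that $(x,\alpha^\vee)\ne0$ for some $x\in\Sigma$. Since $\chi(b_{\alpha,x})=0$ and $\chi(E_{2x})\ne0$, some $2x+i\alpha$ with $i\ne0$ lies in $\Sigma$. Thus $\alpha\in V_1$. Let $\xi\in\kappa^\times$ represent its image. Dividing $\chi(b_{\alpha,x})=0$ by $\chi(E_{2x})$ gives $1+\sum_{i\ne0}\gamma_i\xi^i=0$, with $\gamma_i\in\kappa_0$. So $\xi\in\kappa_0$, and $\alpha\in V_2$.

If $\dim V_1/V_2=r$, neither alternative of the claim can occur. If the dimension is $r-1$, then either $V_1$ is a hyperplane and $V_2=0$, or $V_1=V$ and $V_2$ is a line. In both cases $\pm\alpha$ is determined.

Finally, let $\operatorname{rh}\mathfrak p=0$ and $w\ne1$. Choose $x\in\Sigma$ with $wx\ne x$. Since $V_2=0$, we have $\chi(E_x)\ne\chi(E_{wx})$. ∎

**1.7 Proof of Theorem 1(a).** Let $\mathcal E$ be the ring on the right side of the statement. For $\alpha$ simple, $\nu/\nu_\alpha$ is fixed by $s_\alpha$, so (2) shows that $T_{s_\alpha}$ preserves $\nu\mathcal A^\circ$. Hence $H\subset\mathcal E$. Every element of $\mathcal E$ extends to an element of $\bigoplus\sigma_wK$.

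**(1.7.1)** *Let $D\subset K$ be a $W_o$-stable subring, and let $\mathfrak a_u$ be its ideal generated by the $a-u(a)$, $a\in D$. If $\psi=\sum\sigma_ug_u$ preserves $D$, then for every $w$,*
$$g_w\prod_{u\ne w,\ g_u\ne0}\mathfrak a_{u^{-1}w}\subset D .$$

Indeed, for $a\in D$ the operator $w(a)\psi-\psi\,u^{-1}w(a)$ preserves $D$. It has no term in $\sigma_u$, and its coefficient at $\sigma_w$ is $g_w(a-u^{-1}w(a))$. Remove all the other terms in this way, and apply the result to $1$.

**(1.7.2)** *We have $\mathcal E\subset H[q_*^{-1}]$.*

Let $\psi=\sum\sigma_ug_u$ preserve $\mathcal A^\circ$ and $\nu\mathcal A^\circ$, and let $w$ have maximal length among the elements with $g_w\ne0$. For $D=\mathcal A^\circ$, the ideal $\mathfrak a_u$ is generated by the $1-\theta_y$ with $y\in(1-u)X$. If $u\ne1$ is not a reflection, this lattice has rank at least $2$, and these generators have no common factor. For a reflection, $\mathfrak a_{s_\alpha}=d_\alpha\mathcal A^\circ$.

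If $\alpha>0$ and $g_{ws_\alpha}\ne0$, then $\alpha\in R(w)$ by maximality. So (1.7.1) gives
$$g_w\prod_{\alpha\in R(w)}d_\alpha\in\mathcal A^\circ .$$
The same applies to $\nu\psi\nu^{-1}$, whose coefficient at $\sigma_w$ is $g_w\prod_{\alpha\in R(w)}\nu_{-\alpha}/\nu_\alpha$. By coprimality, $g_w=a\prod_{\alpha\in R(w)}c_\alpha$ for some $a\in\mathcal A^\circ$. By (4), subtracting $T_wa$ removes the term in $\sigma_w$ and changes only shorter terms. We conclude by induction.

**(1.7.3)** *For each parameter $q$, we have $\mathcal E\subset H_{\mathfrak p}$, where $\mathfrak p=qZ$.*

Here $\operatorname{rh}\mathfrak p=0$. By 1.6, for each $\alpha$ the $b_{\alpha,x}$ generate the unit ideal of $\mathcal A_{\mathfrak p}$. By 1.5, $H_{\mathfrak p}$ then contains $\sigma_s$ for $s\in S_o$, and hence every $\sigma_w$. By 1.6 again, the ideals $\mathfrak a_u$ of $D=\mathcal A_{\mathfrak p}$ are the unit ideal for $u\ne1$. So (1.7.1) gives $\mathcal E\subset\bigoplus\sigma_w\mathcal A_{\mathfrak p}\subset H_{\mathfrak p}$.

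Together with (1.3.2), the last two statements give $\mathcal E=H$. ∎

Call a prime $\mathfrak p$ of $Z$ *good* if there are free $Z_{\mathfrak p}$-modules $M_1,M_2$ with
$$\mathcal A_{\mathfrak p}=M_1\oplus M_2,\qquad\mathfrak c_{\mathfrak p}=\Delta M_1\oplus M_2 .$$
By Theorem 1(a), $H_{\mathfrak p}$ then consists of the block matrices whose block $M_2\to M_1$ is divisible by $\Delta$.

**1.8 Lemma.** *If $\operatorname{rh}\mathfrak p=0$, then $\mathfrak p$ is good and $\Delta\notin\mathfrak p$. If $\operatorname{rh}\mathfrak p=1$ and $1+q_s\notin\mathfrak p$ for all $s\in S_o$, then $\mathfrak p$ is good.*

*Proof.* In both cases the fibre of $Z$ is regular at $\mathfrak p$, because it is normal. So $Z_{\mathfrak p}$ is regular by (Ap.3), and $\mathcal A_{\mathfrak p}$ is free. If $\Delta\notin\mathfrak p$, take $M_1=0$. By (3) and 1.6, this covers the case $\operatorname{rh}\mathfrak p=0$.

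Suppose now that $\Delta\in\mathfrak p$. It suffices to show that $Q=\mathcal A_{\mathfrak p}/\mathfrak c_{\mathfrak p}$ is flat, hence free, over $Z_{\mathfrak p}/\Delta$. For then the surjection $\mathcal A_{\mathfrak p}/\Delta\to Q$ splits, and we can lift a basis adapted to the splitting.

Let $\mathfrak P$ be a maximal ideal of $\mathcal A_{\mathfrak p}$ with $Q_{\mathfrak P}\ne0$. It contains $\mathfrak c_\alpha$ for some $\alpha>0$. By 1.6, neither $\mathfrak P$ nor $s_\alpha\mathfrak P$ contains $\mathfrak c_\beta$ for $\beta\ne\pm\alpha$.

Let $D$ be the ring of $s_\alpha$-invariants of $\mathcal A_{\mathfrak p}$. By (3), the map
$$a\longmapsto\frac{c_\alpha s_\alpha(a)+c_{-\alpha}a}{1+q_\alpha}=a+\frac{c_\alpha(s_\alpha(a)-a)}{1+q_\alpha}$$
is a $Z_{\mathfrak p}$-linear projection of $\mathcal A_{\mathfrak p}$ onto $D$, and it is the identity modulo $\mathfrak c_\alpha$. Hence $D$ is free over $Z_{\mathfrak p}$, and $D\to\mathcal A_{\mathfrak p}/\mathfrak c_\alpha$ is surjective. The kernel is $D\cap\mathfrak c_\alpha\cap\mathfrak c_{-\alpha}$.

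Localize at $\mathfrak Q=\mathfrak P\cap D$. The primes above $\mathfrak Q$ are $\mathfrak P$ and $s_\alpha\mathfrak P$, so by (3) the kernel becomes $\Delta D_{\mathfrak Q}$. Thus $Q_{\mathfrak P}\simeq D_{\mathfrak Q}/\Delta$, which is flat over $Z_{\mathfrak p}/\Delta$. ∎

**1.9 Proof of Theorem 1(b).** Let $\mathcal E_k$ be the target of the map. Since $\mathcal A$ and $\mathfrak c$ are finite over $Z$, each element of $H_k$ or $\mathcal E_k$ comes from a finitely generated $\Lambda$-subalgebra of $k$. So in the first two steps we may assume that $k$ is noetherian. If $\mathfrak p$ is a prime of $Z_k$ and $\mathfrak p_0$ is its inverse image in $Z$, then $\operatorname{rh}\mathfrak p_0\le\operatorname{rh}\mathfrak p$.

**(1.9.1)** *Injectivity.* By 1.3, an associated prime $\mathfrak p$ of $H_k$ has relative height $0$. By 1.8, $H_{\mathfrak p_0}$ is then the full endomorphism ring of the free module $\mathcal A_{\mathfrak p_0}$. So the map is bijective at $\mathfrak p$. Its kernel has no associated prime and is zero.

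**(1.9.2)** *Surjectivity when the $1+q_s$ are non-zero-divisors.* If $\mathfrak p_0$ is good, the description by block matrices shows that the map is surjective at $\mathfrak p$.

Let $\mathfrak p$ be an associated prime of the cokernel. By 1.8, either $\operatorname{rh}\mathfrak p\ge2$, or $\operatorname{rh}\mathfrak p=1$ and $\mathfrak p$ contains a non-zero-divisor of $k$. In both cases $H_k$ and $\mathcal A_k$ have depth at least $2$ at $\mathfrak p$, by 1.3. The module $\mathcal E_k$ embeds in a finite power of $\mathcal A_k$, so it has depth at least $1$. The cokernel then has depth at least $1$ at $\mathfrak p$, a contradiction.

**(1.9.3)** *Necessity.* Let $\alpha\in B$, $s=s_\alpha$, $q=q_\alpha$. Suppose that $\zeta(1+q)=0$ for some $\zeta\ne0$ in $k$.

Choose $x_0\in X$ with $(x_0,\alpha^\vee)=0$ and $(x_0,\beta^\vee)<0$ for the other simple roots $\beta$. Choose an antidominant $y\in X$ with $(y,\hat\alpha^\vee)=-1$. Put
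$$u=E_y,\qquad D=\mathcal A[(qE_{x_0})^{-1}],\qquad a\partial=\frac{a-s(a)}{u-s(u)} .$$

If $(x,\hat\alpha^\vee)=-l\le0$, then $E_xE_{x_0}^i\in\Lambda u^lE_{x-ly+ix_0}$ for large $i$, and the last factor is fixed by $s$. So $D$ is generated over its $s$-invariants by $u$ and $s(u)$. Hence $\partial$ preserves $D$, and also $\mathcal A^\circ$.

Put $\gamma=c_\alpha(s(u)-u)=\nu_\alpha s(u)\in\mathcal A$. Then $\gamma\partial=-(1+q)$, and $b_{\alpha,x}=-j(E_x\partial)E_x\gamma\in\gamma D$. By 1.6, for each parameter $q_1$ the ideal $\gamma D$ meets $Z\smallsetminus q_1Z$. So (1.3.2) gives $D\cap\nu_\alpha\mathcal A^\circ=\gamma D$.

Any $a\in\mathfrak c$ can therefore be written $\gamma a'$, with $a'\in D\cap(\nu/\nu_\alpha)\mathcal A^\circ$. This intersection is stable under $\partial$, so
$$a\partial=-(1+q)s(a')+\gamma\,(a'\partial)\in(1+q)D+\mathfrak cD .$$
For large $i$, the operator $\psi=\partial\,(qE_{x_0})^i$ thus preserves $\mathcal A$ and maps $\mathfrak c$ into $\mathfrak c+(1+q)\mathcal A$. Hence $\zeta\psi\in\mathcal E_k$.

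Let $\tau$ be the character $T_w\mapsto q_w$ of $H$. It satisfies $\tau(a\cdot h)=\tau(a)\tau(h)$. Also $\tau(E_{x_0})=1$, because $E_{x_0}=q_{x_0}T_{e^{-x_0}}^{-1}$. If $\zeta\psi$ came from $h\in H_k$, then $1\psi=0$ would give $\tau(h)=0$. But $\tau(u\cdot h)=\zeta q^i=\pm\zeta\ne0$. ∎

**1.10 Proof of Theorem 2.** (a) One direction is (1.3.1). Conversely, let $H_{\mathfrak p}$ be free. By 1.2, $Z$ is a polynomial ring in the parameters over a subring $Z'\simeq\mathbf Z[X_{dom}]$. Put $\mathfrak p'=(\mathfrak p\cap Z')Z\subset\mathfrak p$. This prime contains no parameter. Regularity of $Z$ at $\mathfrak p$ and at $\mathfrak p'$ are both equivalent to regularity of $Z'$ at $\mathfrak p\cap Z'$.

The ring $\mathcal A_{\mathfrak p'}$ is a localization of $\mathcal A^\circ$, so it is regular. As a direct summand of $H_{\mathfrak p'}$, it is free over $Z_{\mathfrak p'}$. By (Ap.3), $Z_{\mathfrak p'}$ is regular.

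(b) If $Z_{\mathfrak p}$ is regular and $\Delta\notin\mathfrak p$, then $\mathcal A_{\mathfrak p}=\mathfrak c_{\mathfrak p}$ is free of rank $N$. By Theorem 1, $H_{\mathfrak p}$ is its endomorphism ring.

Conversely, let $H_{\mathfrak p}$ be Azumaya. By (a), $Z_{\mathfrak p}$ is regular, so $\mathcal A_{\mathfrak p}$ is free of rank $N$. The fibre of $H_{\mathfrak p}$ is simple of dimension $N^2$, so Nakayama's lemma gives $H_{\mathfrak p}=\operatorname{End}\mathcal A_{\mathfrak p}$. In particular $\mathfrak c_{\mathfrak p}$ is $W_o$-stable.

If $\Delta\in\mathfrak p$, choose a prime $\mathfrak p'\subset\mathfrak p$ of height one containing $\Delta$. It contains no parameter. The coprime elements $\nu$ and $\prod_{\alpha<0}\nu_\alpha$ then generate the same ideal of the factorial ring $\mathcal A_{\mathfrak p'}$. They are therefore units, and so is $\Delta$, a contradiction. ∎

**1.11 Remark.** The ideal $\mathfrak c$ has an explicit $\Lambda$-basis: the elements $\nu E_x$, $x\in X$, each rescaled to lie in $\mathcal A$ and be divisible by no parameter. Indeed, $\mathcal A$ is spanned by the monomials of $\mathcal A^\circ$ whose exponents lie in a convex cone, and Newton polytopes add under multiplication. So $\nu a\in\mathcal A$ if and only if $\nu\mu\in\mathcal A$ for each monomial $\mu$ of $a$.

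## Chapter 2. Flatness over $\mathcal A$ and standard modules

Let $k$ be an algebraically closed field and $\chi:\mathcal A\to k$ a character. Put $\Sigma=\{x:\chi(E_x)\ne0\}$. Let $\lambda_\chi$ and $m_\chi$ be the projections of $\lambda$ and $m$ to $\mathbf Z^{F_\chi}$. For integer vectors, write $m'\sqsubseteq m$ if each $m'_f$ lies between $0$ and $m_f$.

**2.1 Proposition.** *The space $H(w_o)\otimes_\chi k$ has a basis indexed by the $\sqsubseteq$-minimal elements of the coset $m_\chi(w_o)+\lambda_\chi(X)$.*

*Proof.* If $\chi(q_f)=0$, formula (1) shows that $\lambda_f$ does not take both signs on $\Sigma$. So there is $x_0\in\Sigma$ with $\lambda_f(x_0)\ne0$ for every $f\notin F_\chi$ such that $\chi(q_f)=0$. Choose signs $\epsilon_f=\pm1$ with $\epsilon_f\lambda_f(x_0)\ge0$, and put
$$E'_w=E_w\prod_{f\notin F_\chi}q_f^{(\epsilon_fm(w)_f-|m(w)_f|)/2}.$$
These elements satisfy (1) with the product restricted to $F_\chi$.

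Let $\Lambda'$ be obtained from $\Lambda$ by inverting the parameters not killed by $\chi$, and let $\mathcal A'=\Lambda'\mathcal A[E_{x_0}^{-1}]$. Then $\chi$ extends to $\mathcal A'$. We have $E_w\in\Lambda E'_w$ and $E'_{\pm x_0}=E_{x_0}^{\pm1}$. For large $i$ we also have $E'_wE_{x_0}^i\in\Lambda'E_{we^{ix_0}}$. So the $E'_w$ form a $\Lambda'$-basis of $H\otimes_{\mathcal A}\mathcal A'$.

If $\lambda_\chi(x)=0$, then $E'_x$ is a unit. Otherwise $x+ix_0\notin\Sigma$ for all $i$, so $\chi(E'_x)=0$. Hence $I(\chi)$ is presented by the vectors $E'_w\otimes1$ and the relations

- $E'_{we^x}\otimes1=\chi(E'_x)\,E'_w\otimes1$, if $\lambda_\chi(x)=0$;
- $E'_{we^x}\otimes1=0$, if $\lambda_\chi(x)\ne0$ and $m_\chi(w)\sqsubseteq m_\chi(we^x)$.

This leaves one basis vector for each minimal element of each coset. ∎

**2.2 Proof of Theorem 3.** Each $H(w_o)$ is finitely generated and torsion free of rank one. By Nakayama's lemma, its fibre at $\chi$ is non-zero, and has dimension one exactly when $H(w_o)$ is free at $\ker\chi$. So a) and b) are equivalent.

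If a coset contains $0$, this is its only minimal element. Conversely, a unique minimal element $m$ satisfies $m\sqsubseteq m+\lambda_\chi(x)$ for all $x$. Each $m_f+\lambda_f(x)$ takes both signs, so $m=0$. Thus b) says that $m_\chi(w)\in\lambda_\chi(X)$ for every $w\in W$.

Two adjacent alcoves separated by a wall of $f$ give elements $w,w'$ with $m(w)-m(w')=\pm\delta_f$. So the $m_\chi(w)$ generate $\mathbf Z^{F_\chi}$, and b) is equivalent to c).

Let $\chi_0$ be the character that kills all parameters, sends $E_x$ to $1$ if $\lambda(x)=0$, and kills the other $E_x$. Then $F_{\chi_0}=F$. Hence $H$ is flat over $\mathcal A$ exactly when $\lambda$ is surjective. Surjectivity excludes double roots, and is equivalent to the stated condition on the positive coroots. ∎

**2.3 Proof of Theorem 4.** Put $\mathfrak p=Z\cap\ker\chi$. If the two conditions hold, then $H_{\mathfrak p}=\operatorname{End}_{Z_{\mathfrak p}}\mathcal A_{\mathfrak p}$ with $\mathcal A_{\mathfrak p}$ free of rank $N$. This is a free right $\mathcal A_{\mathfrak p}$-module of rank $N$. So $I(\chi)$ is an $N$-dimensional module over $M_N(k)$, and is simple.

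Conversely, let $I(\chi)$ be simple. By Burnside's theorem, the image of $H$ spans $\operatorname{End}_kI(\chi)$. Since $H$ embeds in $M_N(K^{W_o})$, (Ap.4) gives $\dim I(\chi)\le N$. By 2.2 the dimension is $N$, and $H$ is free over $\mathcal A$ at $\ker\chi$.

Let $\operatorname{tr}$ be the matrix trace on $M_N(K^{W_o})$. It maps $H$ into $Z$, since $H$ is finite over the normal ring $Z$. It is also the trace on the $N$-dimensional module $H\otimes_{\mathcal A}K$. By freeness, the trace of $h$ on $I(\chi)$ is $\chi(\operatorname{tr}h)$.

Choose $h_1,\dots,h_{N^2}\in H$ that map to a basis of $\operatorname{End}_kI(\chi)$. Then $\det(\operatorname{tr}h_ih_j)\notin\mathfrak p$. So the $h_i$ form a basis of $M_N(K^{W_o})$ and, by Cramer's rule, a $Z_{\mathfrak p}$-basis of $H_{\mathfrak p}$. Hence $H\otimes_Zk\simeq\operatorname{End}_kI(\chi)$, and $H_{\mathfrak p}$ is Azumaya. Now apply Theorem 2(b). ∎

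**2.4 Proof of Theorem 5(a).** For the first assertion we may take $w=s=s_\alpha$ with $\alpha$ simple. If $\alpha^\vee$ vanishes on $\Sigma$, then $\chi\circ s=\chi$. Otherwise choose $x\in\Sigma$ with $(x,\alpha^\vee)\ne0$.

Define $\tilde\chi:\mathcal A\to k[X]$ by $E_y\mapsto\chi(E_y)t^y$, where $(t^y)$ is the standard basis. Let $\mathfrak P$ be its kernel. By 1.5(1), $b_{\alpha,x}\notin\mathfrak P$ and $b_{\alpha,sx}\notin s\mathfrak P$. By 1.5(2), $\sigma_s$ lies in both $H\mathcal A_{\mathfrak P}$ and $H\mathcal A_{s\mathfrak P}$. Right multiplication by $\sigma_s$ is therefore an isomorphism between these left $H$-modules, semilinear for $s$ on the right. So $I(\tilde\chi)$ and $I(\tilde\chi\circ s)$ become isomorphic over the fraction field of $k[X]$.

By (1), both are finitely generated $X$-graded modules over $k[X]$, and hence are free. Each element of $H_k$ has the same characteristic polynomial on them. Specialize $t^y\mapsto1$ and apply (Ap.5).

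It follows that $\chi\circ w$ is an eigenvalue of $\mathcal A$ on some composition factor of $I(\chi)$. It is then an eigenvalue on the finite-dimensional space $I(\chi)$. ∎

**2.5 Left multiplication.** Put $\tilde E_w=q_w^{-1/2}E_w$, and let $\Omega\subset W$ be the group of elements of length $0$. For $s\in S$, $u\in\Omega$ and $w\in W$,
$$\tilde T_s\tilde E_w=\tilde E_{sw}+\gamma\tilde E_w\ \text{ with }\gamma\in\{0,\ q_s^{1/2}-q_s^{-1/2}\},\qquad T_u\tilde E_w=\tilde E_{uw}.\tag{5}$$
These are the usual alcove walk formulas [G]. To check them, multiply on the right by $\theta_y$ with $y$ very dominant, which turns each $\tilde E$ into a $\tilde T$.

In particular $T_sE_w\in E_{sw}+\Lambda E_w$ if $sw>w$, and $T_sE_w\in q_sE_{sw}+\Lambda E_w$ if $sw<w$.

**2.6 Proof of Theorem 5(b).** Suppose first that $H$ is flat over $\mathcal A$. Let $\flat$ be the anti-involution $T_w\mapsto T_{w^{-1}}$ of $H$, and let $a\mapsto\bar a$ be the involution $E_x\mapsto E_{-x}$ of $\mathcal A$. Define a pairing by $\langle\tilde E_w,\tilde E_{we^x}\rangle=\theta_x$, distinct cosets of $e^X$ being orthogonal. By (5),
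$$\langle gha,h'a'\rangle=\bar a\,\langle h,g^\flat h'\rangle\,a'\qquad(g,h,h'\in H;\ a,a'\in\mathcal A).$$

Since $\lambda$ is surjective, each coset $w_oe^X$ contains an element $w$ of length $0$. The corresponding $E_w$ form an orthonormal basis of $H$ over $\mathcal A$. So the dual of a standard module, taken with respect to $\flat$, is standard. The dual of a finite-dimensional simple module is a quotient of a standard module, because it contains an eigenvector of $\mathcal A$. Dualizing gives the required embedding.

Suppose now that $H$ is not flat. For $s\in S\smallsetminus S_o$ we have $m(s)=\pm\delta_f$ for some $f$. If $\delta_f\in\lambda(X)$, the irreducible component of $R$ attached to $f$ has rank one and no double root. Since $\lambda$ is not surjective, some $s\in S\smallsetminus S_o$ has $m(s)\notin\lambda(X)$. Then $m(s)$ is minimal in its coset, and $E_s\otimes1$ is one of the basis vectors of $I(\chi_0)$ given by 2.1.

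By 2.5, the $E_w\otimes1$ with $\ell(w)>0$ span a submodule $I^+$ of $I(\chi_0)$. The element $\mathbf e=\sum_{w\in W_o}T_w$ is idempotent in $H_k$, and $\mathbf eh=\mathbf e\pi(h)$ for $h\in H$. So $\mathbf eI(\chi_0)$ is the line spanned by $\xi=\mathbf e\otimes1$, and $\xi\notin I^+$. Since $E_s\in T_s+\Lambda$, 2.5 gives
$$E_s\xi\in\sum_{w\in W_o}E_{sw}\otimes1+\sum_{1\ne w\in W_o}k\,(E_w\otimes1).$$
The indices that occur lie in the affine Weyl group, so they are distinct modulo $e^{\ker\lambda}$. Hence $E_s\xi$ is a non-zero element of $I^+$. It follows that $H_k\xi$ is not simple.

Let $M$ be the composition factor of $I(\chi_0)$ with $\mathbf eM\ne0$. A copy of $M$ in $I(\chi_0)$ would contain $\xi$, so there is none. The characters of $\mathcal A$ that agree with $\chi_0$ on $Z$ are its $W_o$-conjugates, and $\chi_0$ is $W_o$-fixed. So no other standard module has the central character of $M$. ∎

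## Chapter 3. The example of the general linear group

Here $X=\mathbf Z^n$ with $n\geq 2$, there is one parameter $q$, and $\lambda(x)=(x_i-x_j)_{i<j}$. Put $\omega_i=(1^i,0^{n-i})$. The simple roots are $\alpha_i=2\omega_i-\omega_{i-1}-\omega_{i+1}$. The centre is regular, by 1.2.

**3.1 Proposition.** *Modulo $q$, one has*
$$\Delta\equiv\pm Z_n^{1-n}\prod_{i=1}^{n-1}(Z_i^2-Z_{i-1}Z_{i+1}).$$

*Proof.* Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. The substitution $\theta_x\mapsto q^{-(x,\rho^\vee)}t^x$ maps $\mathcal A$ into $\mathbf Z[q][X]$. Modulo $q$, it sends $E_x$ to $t^x$ if $x$ is dominant and to $0$ otherwise. So it embeds $Z/qZ$ in $\mathbf Z[X]$, with $Z_i\mapsto t^{\omega_i}$.

The image of $\Delta$ is therefore the coefficient of the lowest power of $q$ in $\prod_{\alpha\in R}(1-q^{1-(\alpha,\rho^\vee)}t^\alpha)$. This coefficient is
$$\pm t^{2\rho-\sum\alpha_i}\prod_i(1-t^{\alpha_i}).$$
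The formula follows from $2\rho=2(\omega_1+\dots+\omega_{n-1})-(n-1)\omega_n$. ∎

Theorem 6(a) follows from this proposition and Theorem 4.

**3.2 Proof of Theorem 6(b).** A supersingular character kills $q$ and every $E_x$ with $x\notin\mathbf Z\omega_n$. So $F_\chi=F$. By 2.1, the dimension of $I(\chi)$ is the number of $w\in W/e^{\mathbf Z\omega_n}$ for which $m(w)$ is minimal in its coset.

Put $u=-w^{-1}v$, so that $m(w)_{ij}=\lceil u_i-u_j\rceil$. Each alcove arises from exactly $n$ classes $w$. The vector $m(w)$ fails to be minimal if and only if $0\ne\lambda(x)\sqsubseteq m(w)$ for some $x$. We may replace $x$ by the indicator function of the set $J$ on which it is largest. The condition becomes: there is a proper non-empty $J\subset\{1,\dots,n\}$ such that, for all $i\in J$ and $j\notin J$,
$$u_i-u_j>0\ \text{ if }i<j,\qquad u_i-u_j>1\ \text{ if }i>j .$$

This condition depends only on the Shi region of $u$. If it holds, the region is unbounded, since the coordinates in $J$ can be increased together. If it fails, all gaps between the ordered coordinates are less than $1$, and the region is bounded. So the dimension is $na_n$.

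Use these gaps as coordinates on each Weyl chamber. An alcove then has volume $1/(n-1)!$. Hence $na_n=n!\operatorname{vol}U$, where $U$ is the union of the bounded regions, and $\operatorname{vol}U\le n!$.

For the lower bound, consider the chambers $u_{p(1)}>\dots>u_{p(n)}$ in which the permutation $p$ takes its $\lfloor n/2\rfloor$ largest values at the odd positions less than $n$. There are $\lfloor n/2\rfloor!\,\lceil n/2\rceil!\ge n!/2^n$ of them. Suppose that all gaps are less than $1/3$. A set $J$ as above must be $\{p(1),\dots,p(l)\}$ for some $l<n$. But there are positions $a\le l<b$ with $b-a\le3$ and $p(a)>p(b)$, and then $u_{p(a)}-u_{p(b)}<1$. So no $J$ exists. This gives $\operatorname{vol}U\ge n!/6^n$.

Finally, filter $I(\chi)$ by the submodules spanned by the $E_w\otimes1$ with $\ell(w)\ge i$. By 2.5, each $T_s$ acts diagonally on the graded module. That module is therefore the direct sum of $a_n$ submodules of dimension $n$, one for each $\Omega$-orbit of basis lines. So the length is at least $a_n$. ∎

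**The case $n=2$.** Write $E_1=E_{(1,0)}$ and $E_2=E_{(0,1)}$. Then $\mathcal A=\mathbf Z[E_1,E_2,Z_2^{\pm1}]$, with $q=E_1E_2/Z_2$, and $\mathfrak c=(Z_2-E_2^2)\mathcal A$. Let $\partial$ be the operator $a\mapsto(a-s(a))/(E_1-E_2)$. Theorem 1 reads
$$H=\mathcal A\oplus\partial\,\mathfrak c\ \subset\ \mathcal A\oplus\partial\mathcal A=\operatorname{End}_Z\mathcal A .$$
The operator $\partial$ sends the generator of $\mathfrak c$ to $E_1+E_2$, which is congruent to $(1+q)E_2$ modulo $\mathfrak c$. This is the source of the condition in Theorem 1(b).

## Appendix

**(Ap.1)** (Hochster; [BH, 6.3.5].) Over any field, the algebra of the monoid of lattice points in a rational polyhedral cone is Cohen–Macaulay.

**(Ap.2)** [BH, 1.2.16.] Let $(O,\mathfrak m)\to O'$ be a local homomorphism of noetherian local rings, and let $M$ be a finite $O'$-module that is flat over $O$. Then $\operatorname{depth}M=\operatorname{depth}O+\operatorname{depth}M/\mathfrak mM$.

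**(Ap.3)** [BH, 1.3.3 and 2.2.12.] A maximal Cohen–Macaulay module over a regular local ring is free. Let $O\to O'$ be a flat local homomorphism of noetherian local rings. If $O'$ is regular, so is $O$. If $O$ and the closed fibre are regular, so is $O'$.

**(Ap.4)** (Amitsur–Levitzki.) The algebra of $d\times d$ matrices over a field satisfies the multilinear standard identity of degree $2N$ if and only if $d\le N$.

**(Ap.5)** (Brauer–Nesbitt.) Two finite-dimensional modules over an algebra have the same composition factors, with multiplicities, if every element of the algebra has the same characteristic polynomial on both.
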